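\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{rstA}{Theorem 1.1}
\newtheorem*{rstB}{Theorem 1.2}
\newtheorem*{rstD}{Theorem 1.4}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cl}{cl}
\newcommand{\rb}{\textup{rainbow-}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\title{Generalized rainbow Tur\'an problems are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
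\maketitle

\begin{abstract}
Gerbner, M\'esz\'aros, Methuku and Palmer introduced the function $\ex(n,H,\rb F)$, the largest number of copies of $H$ in a properly edge-colored $n$-vertex graph without a rainbow $F$. Their main question was its order of magnitude when $H=F$. The exponent is now known for paths, cycles and cliques.

We show that the question has no general solution: no algorithm decides, given a bipartite graph $F$ and an integer $k$, whether $\ex(n,F,\rb F)=n^{k-o(1)}$. If $H$ is the input, the problem is undecidable for each fixed $F=K_r$ with $r\ge4$ and each fixed $F=K_{s,t}$ with $s,t\ge2$. In contrast, we determine the exponent of $\ex(n,F,\rb F)$ for every core $F$, and hence for almost every graph.
\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph containing no copy of $F$. By the Erd\H{o}s--Stone--Simonovits theorem it is quadratic exactly when $F$ is not bipartite. For bipartite $F$ even the exponent is usually unknown. We study the common extension of two variants of this function.

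\smallskip

The first variant is due to Keevash, Mubayi, Sudakov and Verstra\"ete \cite{kmsv}. A subgraph of an edge-colored graph is \emph{rainbow} if no color appears on it twice. The \emph{rainbow Tur\'an number} $\ex^*(n,F)$ is the largest size of a properly edge-colored $n$-vertex graph with no rainbow $F$. For example, O.~Janzer \cite{oj} proved that $\ex^*(n,C_{2k})=\Theta(n^{1+1/k})$, with the lower bound coming from \cite{kmsv}.

\smallskip

The second variant is the \emph{generalized Tur\'an number} $\ex(n,H,F)$ of Alon and Shikhelman \cite{as}, which counts copies of $H$ instead of edges; see \cite{survey} for a survey. When $F$ is a tree, Letzter \cite{letzter} showed that its order of magnitude is an integer power of $n$. Alon and Shikhelman \cite[Theorem 5.1]{as} proved that finding this order is co-NP-hard, even for bipartite $H$. Recent work on the rational numbers that occur as exponents includes \cite{es,hy}.

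\smallskip

Gerbner, M\'esz\'aros, Methuku and Palmer \cite{gmmp} combined the two variants. They defined $\ex(n,H,\rb F)$ as the largest number of copies of $H$ in a properly edge-colored $n$-vertex graph with no rainbow $F$, and concentrated on $H=F$. They found the order of magnitude for paths and odd cycles, proved that $\ex(n,F,\rb F)=o(n^{v(F)-1})$ for every $F$, and asked about cliques, even cycles, general graphs and the case $H\ne F$. B.~Janzer \cite{bj} determined the order of $\ex(n,C_s,\rb C_t)$ for all $s\ge4$; for $s=3$ see also \cite{bdhl}. Gowers and B.~Janzer \cite{gj} proved that $\ex(n,K_r,\rb K_r)=n^{r-1-o(1)}$ for $r\ge 4$. They also gave a general lower bound on $\ex(n,H,\rb K_r)$, whose exponent is the dimension of a point configuration.

\subsubsection*{Main results}

Our first theorem shows that these results cannot be completed to a solution for all graphs, even up to a factor $n^{o(1)}$.

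\begin{theorem}\label{diag}
There is no algorithm which, given a bipartite graph $F$ and an integer $k$, decides whether
\[
\ex(n,F,\rb F)=n^{k-o(1)}.
\]
\end{theorem}

If $H$ and $F$ may differ, then one small forbidden graph, such as $K_4$ or $C_4$, is enough.

\begin{theorem}\label{fixed}
Fix $F=K_r$ with $r\ge4$, or $F=K_{s,t}$ with $2\le s\le t$. There is no algorithm which, given a graph $H$ and an integer $k$, decides whether
\[
\ex(n,H,\rb F)=n^{k-o(1)}.
\]
For $F=K_{s,t}$ the same holds for $\ex(n,H,F)$.
\end{theorem}

For cliques the coloring is the whole source of the difficulty: $\ex(n,H,K_r)$ is $0$ if $H$ contains $K_r$, and $\Theta(n^{v(H)})$ otherwise. The condition $r\ge4$ is needed because properly colored triangles are rainbow.

In both theorems, every negative instance that we construct satisfies an upper bound $O(n^{k-c})$ with some $c>0$. So the obstacle lies in the exponent and not in lower order factors. The constant $c$ can be arbitrarily small.

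\begin{corollary}\label{near}
Let $\delta>0$. Each problem in Theorems \ref{diag} and \ref{fixed} has an instance in which the extremal function lies between $n^{k-\delta}$ and $n^{k-c}$ for some $c>0$ and all large $n$.
\end{corollary}

In particular, the lower bound of \cite[Theorem 1.4]{gj}, whose exponent is an integer, is not always tight.

\smallskip

The hard graphs in Theorem \ref{diag} are atypical. A graph is a \emph{core} if each homomorphism to itself is an automorphism. Cliques and odd cycles are cores, and so is almost every graph \cite{hn}. For cores there are only two possible exponents.

\begin{theorem}\label{cores}
Let $F$ have $v\ge4$ vertices. If $F$ is $K_4$-free, then $\ex(n,F,\rb F)=O(n^{v-2})$. If $F$ is a core, then
\[
\ex(n,F,\rb F)=\begin{cases}\Theta(n^{v-2})&\text{if $F$ is $K_4$-free,}\\ n^{v-1-o(1)}&\text{otherwise.}\end{cases}
\]
\end{theorem}

Undecidability is known for inequalities between homomorphism densities \cite{hatami} and for Tur\'an densities of hypergraphs \cite{liliu}. Our proof is closer to work in information theory. K\"uhne and Yashfe \cite{ky} encoded the word problem of a group into approximate linear representations of Dowling geometries. Yashfe \cite{yashfe} showed that the group can be recovered even from a limit of entropy functions. Section \ref{sec:word} follows their ideas. We give full proofs there, since we need solutions over the integers and a hypergraph without short cycles. The new part of the argument is the passage to Tur\'an problems, and in particular to the case where the counted graph is also the forbidden one.

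\smallskip

\textbf{Outline of the paper.} Section \ref{sec:general} contains two general lemmas and the proof of Theorem \ref{cores}. In Section \ref{sec:word} we turn the word problem into an extremal problem for triple systems. Section \ref{sec:fixed} proves Theorem \ref{fixed} and Section \ref{sec:diag} proves Theorem \ref{diag}; Corollary \ref{near} is obtained along with them. Section \ref{sec:end} lists open problems.

\smallskip

\textbf{Notation.} The \emph{shadow} of a hypergraph is the graph formed by the pairs that lie in an edge. We count embeddings and copies interchangeably, since their numbers differ by a constant factor. Implicit constants may depend on everything except $n$ and the parameter $M$ below. In constructions, each edge whose color is not specified gets a new color.

\section{General bounds}\label{sec:general}

We begin with a standard observation; compare \cite{kmsv,kst}.

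\begin{lemma}\label{codeg}
Let $G$ be an $n$-vertex graph and let $s\ge2$.
\begin{itemize}
\item[(i)] If $G$ is properly colored with no rainbow $K_{s,t}$, then any $s$ vertices have at most $s^2t$ common neighbors.
\item[(ii)] If any $s$ vertices have at most $m$ common neighbors, then $\sum_x d(x)^s=O(n^s)$ and $e(G)=O(n^{2-1/s})$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), pick common neighbors one at a time. While fewer than $t$ have been picked, fewer than $st$ colors are in use, and each of them rules out at most $s$ candidates. For (ii), use $\sum_x\binom{d(x)}s\le m\binom ns$ and convexity.
\end{proof}

All our lower bounds for Theorems \ref{diag} and \ref{fixed} come from linear algebra. A \emph{linear solution} of a hypergraph $\cH$ consists of linear maps $\varphi_v\colon\Z^L\to\Z^D$, one for each vertex $v$, and injective linear maps $A_{e,v}\colon\Z^D\to\Z^{D'}$, one for each edge $e$ and each $v\in e$. We require that $x\mapsto(\varphi_v(x))_v$ is injective and that
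\[
\sum_{v\in e}A_{e,v}\varphi_v=0\qquad\text{for every edge }e.
\]
The \emph{value} of the solution is $L/D$.

The next lemma is a version, with matrix coefficients, of the constructions of Behrend \cite{behrend} and of Gowers and Janzer \cite{gj}.

\begin{lemma}\label{sphere}
Let $\cH$ be a $4$-uniform hypergraph with shadow $H$ and with a linear solution of value $\rho$. Suppose each edge of $\cH$ is split into two pairs, and that all these pairs are distinct. Then for every $\varepsilon>0$ and all large $n$ there is a properly colored graph $G$ on at most $n$ vertices, with a homomorphism to $H$, such that
\begin{itemize}
\item[(i)] $\Omega(n^{\rho-\varepsilon})$ copies of $H$ in $G$ are mapped isomorphically onto $H$;
\item[(ii)] no $K_4$ of $G$ that is mapped onto an edge of $\cH$ is rainbow.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q=16e(\cH)$. Taking a direct sum of copies of the solution keeps its value, so we may assume $D\ge 2q/\varepsilon$. For $x\in[M]^L$ consider the $q$ integers
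\[
\langle A_{e,u}\varphi_u(x),A_{e,v}\varphi_v(x)\rangle,\qquad e\in E(\cH),\quad u,v\in e,
\]
where $u=v$ is allowed. Each is $O(M^2)$ in absolute value, so all of them are constant on some $X\subseteq[M]^L$ with $|X|=\Omega(M^{L-2q})$.

Let the vertex classes of $G$ be disjoint copies $V_v$ of the sets $\varphi_v(X)$. For $uv\in E(H)$ and $x\in X$, join $\varphi_u(x)\in V_u$ to $\varphi_v(x)\in V_v$. There are $O(M^D)$ vertices, so we can take $M=\Theta(n^{1/D})$. Distinct $x\in X$ give distinct copies of $H$, which proves (i).

Suppose $e$ is split into $\{a,b\}$ and $\{c,d\}$. Give an edge $y_ay_b$ between $V_a$ and $V_b$ the color $(e,A_{e,a}y_a+A_{e,b}y_b)$. Give an edge $y_cy_d$ between $V_c$ and $V_d$ the color $(e,-A_{e,c}y_c-A_{e,d}y_d)$. This is well defined because the pairs are distinct, and proper because the maps $A_{e,v}$ are injective.

If the vertices $y_v\in V_v$, $v\in e$, form a clique, then every inner product $\langle A_{e,u}y_u,A_{e,v}y_v\rangle$ takes its constant value. Hence, for any $x\in X$,
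\[
\Big\|\sum_{v\in e}A_{e,v}y_v\Big\|^2=\Big\|\sum_{v\in e}A_{e,v}\varphi_v(x)\Big\|^2=0.
\]
Thus $y_ay_b$ and $y_cy_d$ have the same color.
\end{proof}

\begin{rstD}
Let $F$ have $v\ge4$ vertices. If $F$ is $K_4$-free, then $\ex(n,F,\rb F)=O(n^{v-2})$. If $F$ is a core, then $\ex(n,F,\rb F)$ is $\Theta(n^{v-2})$ when $F$ is $K_4$-free, and $n^{v-1-o(1)}$ otherwise.
\end{rstD}

\begin{proof}
Let $F$ be $K_4$-free and let $G$ be properly colored with no rainbow $F$. It suffices to count the embeddings in which two given disjoint edges $ab,cd$ receive the same color. As $F$ is $K_4$-free, we may assume $bd\notin E(F)$. Fix the restriction $\psi$ of such an embedding to $F-\{b,d\}$. Given $\psi$, the images of $b$ and $d$ determine each other.

There are $O(n^{v-3})$ maps $\psi$ that are not rainbow, since a repeated color determines one vertex from three others. Each has at most $n$ extensions. Now let $\psi$ be rainbow. Forbidding a color rules out at most $v$ images of $b$, and at most $v$ images of $d$. So if $\psi$ had sufficiently many extensions, we could take the image of $b$ from one of them and then the image of $d$ from another, obtaining a rainbow $F$. Hence $\psi$ has $O(1)$ extensions, and the total is $O(n^{v-2})$.

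Now let $F$ be a core. If $G$ has a homomorphism to $F$, then every copy of $F$ in $G$ is mapped isomorphically onto $F$. A core on at least four vertices has two disjoint edges. Replace each vertex of $F$ by a class of size $\lfloor n/v\rfloor$. Put perfect matchings of one common color over these two edges, and complete bipartite graphs over the other edges. This gives $\Omega(n^{v-2})$ copies of $F$, none of them rainbow.

Finally, suppose $F$ contains a $K_4$. Viewed as a single hyperedge, it has the linear solution $x_1,x_2,x_3,-x_1-x_2-x_3$ of value $3$. Put the graph of Lemma \ref{sphere} over this $K_4$. Use classes of linear size for the other vertices and complete bipartite graphs for the other edges. We get $\Omega(n^{v-1-\varepsilon})$ copies of $F$, none of them rainbow. The matching upper bound is \cite[Proposition 2.1]{gmmp}.
\end{proof}

\section{Triple systems and the word problem}\label{sec:word}

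Let $\cS=(V,\cT)$ be a $3$-uniform hypergraph. A set of vertices \emph{generates} $\cS$ if we can reach $V$ from it by repeatedly adding the third vertex of a triple whose other two vertices are present.

A set $\cX\subseteq\Omega^V$ has \emph{multiplicity} $m$ if, for every triple $\{u,v,z\}$ in any order, the members of $\cX$ with given values at $u$ and $v$ take at most $m$ values at $z$. Let $f_\cS(n,m)$ be the largest size of such a set with $|\Omega|\le n$. If $R$ vertices generate $\cS$, then
\begin{equation}\label{trivial}
f_\cS(n,m)=O(n^R).
\end{equation}

Kharlampovich \cite{kharl} constructed a finitely presented solvable group $\Gamma$ with unsolvable word problem. Fix a finite alphabet $\Sigma$ of generators and their inverses. Fix also a finite set $\cR$ of words such that two words are equal in $\Gamma$ exactly when they are related by insertions and deletions of words from $\cR$. Solvable groups are amenable. So by F\o lner's criterion \cite{folner}, for every finite $E\subseteq\Gamma$ and every $\varepsilon>0$ there is a finite nonempty $\Phi\subseteq\Gamma$ with $|E\Phi|\le(1+\varepsilon)|\Phi|$.

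\begin{proposition}\label{system}
Given a nonempty word $w$ over $\Sigma$, one can compute a $3$-uniform hypergraph $\cS_w$ and an integer $R$ with the following properties.
\begin{itemize}
\item[(i)] Some $R$ vertices generate $\cS_w$. Two triples share at most one vertex, every triangle of the shadow is a triple, and the triples have distinct representatives.
\item[(ii)] If $w\ne1$ in $\Gamma$, then $\cS_w$ has a linear solution of value at least $R-\varepsilon$ for every $\varepsilon>0$.
\item[(iii)] If $w=1$ in $\Gamma$, then for every $m$ there is $c>0$ with $f_{\cS_w}(n,m)=O(n^{R-c})$.
\end{itemize}
\end{proposition}

Before proving this we explain how it is used. Say that a function $g$ \emph{encodes $\cS_w$ at level $k$} if
\begin{itemize}
\item[(E1)] $g(n)\ge n^{k-R+\rho-o(1)}$ whenever $\cS_w$ has a linear solution of value $\rho$;
\item[(E2)] $g(n)=O\big(n^{k-R}f_{\cS_w}(n,m)+n^{k-1}\big)$ for some $m$.
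\end{itemize}

\begin{lemma}\label{encode}
Suppose that $g_w$ encodes $\cS_w$ at level $k_w$ for every $w$. Then $g_w(n)=n^{k_w-o(1)}$ if $w\ne1$, and $g_w(n)=O(n^{k_w-c})$ for some $c>0$ if $w=1$. Moreover, for every $\delta>0$ there is a word $w$ with $w=1$ in $\Gamma$ such that $g_w(n)\ge n^{k_w-\delta}$ for all large $n$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{trivial} and Proposition \ref{system}. For the second we may take $\delta$ rational. Consider the words $w$ for which $\cS_w$ has a linear solution of value greater than $R-\delta$. This set is recursively enumerable, and it contains every word with $w\ne1$. The words with $w=1$ are also recursively enumerable. If the two sets were disjoint, the word problem would be solvable. Now apply (E1) to a word lying in both.
\end{proof}

Thus Theorems \ref{diag} and \ref{fixed} and Corollary \ref{near} follow once we compute, from $w$, an instance that encodes $\cS_w$. The rest of this section proves Proposition \ref{system}.

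\subsubsection*{The construction}

Let $\tau$ be a new letter and let $\iota$ denote the empty word. Let $W$ consist of all contiguous subwords, including $\iota$, of the words in $\Sigma\cup\cR\cup\{w\tau,\tau w\}$.

We first define a hypergraph $\cD_w$. Its vertices are $b_1,b_2,b_3,b_4$ and $u_{ij}$, for $u\in W$ and ordered pairs of distinct $i,j\in[4]$. With $i,j,k$ distinct, its triples are
\begin{itemize}
\item[(D1)] $\{b_i,b_j,u_{ij}\}$ for $u\in W$;
\item[(D2)] $\{u_{ij},u'_{jk},(uu')_{ik}\}$ whenever $uu'\in W$;
\item[(D3)] $\{r_{ij},\iota_{jk},\iota_{ik}\}$ for $r\in\cR$;
\item[(D4)] $\{(w\tau)_{12},(\tau w)_{12},b_2\}$.
\end{itemize}
By (D1), the set $B_0=\{b_1,b_2,b_3,b_4\}$ generates $\cD_w$.

Next we remove short cycles. A \emph{grid} between vertices $x$ and $x'$ has eight new vertices, arranged as
\[
\begin{array}{ccc}
*&z_{12}&z_{13}\\ z_{21}&z_{22}&z_{23}\\ z_{31}&z_{32}&z_{33}.
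\end{array}
\]
Its triples are the three rows and the three columns, where $*$ is read as $x$ in the first row and as $x'$ in the first column. Call $z_{12},z_{22},z_{23}$ the \emph{free} vertices. Together with $x$ they generate $z_{13},z_{21},z_{32},z_{33},z_{31},x'$ in this order. Together with $x'$ they generate $z_{21},z_{31},z_{32},z_{33},z_{13},x$.

To obtain $\cS_w$, keep the vertices of $\cD_w$ and replace each triple $e$ by a triple $\{v^e:v\in e\}$ of new vertices. Then add two grids between $v$ and $v^e$, for every $e$ and every $v\in e$. Let $B$ consist of $B_0$ and all free vertices, and put $R=|B|$.

\begin{proof}[Proof of Proposition \ref{system}(i)]
The set $B$ generates $\cS_w$, because grids can be crossed in both directions.

The rows of a grid are disjoint, so are its columns, and a row meets a column at most once. Hence no Berge cycle of length two or three lies inside a grid. A Berge cycle that uses triples both inside and outside a grid must cross it from $x$ to $x'$, and this takes at least four triples. The triples outside the grids are disjoint. So there is no Berge cycle of length two or three, which gives the statements about intersections and triangles.

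Represent the rows of each grid by $z_{13},z_{22},z_{31}$ and its columns by $z_{21},z_{12},z_{23}$. Represent every other triple by any of its vertices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{system}(ii)]
Let $\Z^\Phi$ denote the free abelian group with basis $\Phi\subseteq\Gamma$. Fix an injection $\theta$ from $\Gamma$ to the positive integers. Let each $\sigma\in\Sigma$ act on the group ring $\Z[\Gamma]$ by left multiplication, and let $\tau$ act by $g\mapsto\theta(g)g$ for $g\in\Gamma$. For a word $u$, let $\pi(u)$ be the product of the operators of its letters, and let $\bar u\in\Gamma$ be the element represented by $u$ after deleting $\tau$.

The operator $\pi(u)$ sends $g$ to a nonzero multiple of $\bar ug$, so it is injective. For $r\in\cR$ it is the identity. The operator $\pi(w\tau)-\pi(\tau w)$ sends $g$ to $(\theta(g)-\theta(\bar wg))\bar wg$. It is injective too, because $\bar w\ne1$.

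Let $E=\{\bar u:u\in W\}$, which contains $1$, and choose $\Phi$ with $|E\Phi|\le(1+\varepsilon)|\Phi|$. For $x=(x_1,x_2,x_3,x_4)\in(\Z^\Phi)^4$ set
\[
\varphi_{b_i}(x)=x_i,\qquad \varphi_{u_{ij}}(x)=x_i-\pi(u)x_j .
\]
These vectors lie in $\Z^{E\Phi}$. Corresponding to (D1)--(D4), we have
\begin{gather*}
\varphi_{b_i}-\pi(u)\varphi_{b_j}-\varphi_{u_{ij}}=0,\qquad
\varphi_{u_{ij}}+\pi(u)\varphi_{u'_{jk}}-\varphi_{(uu')_{ik}}=0,\\
\varphi_{r_{ij}}+\varphi_{\iota_{jk}}-\varphi_{\iota_{ik}}=0,\qquad
\varphi_{(w\tau)_{12}}-\varphi_{(\tau w)_{12}}+\big(\pi(w\tau)-\pi(\tau w)\big)\varphi_{b_2}=0 .
\end{gather*}
All coefficients restrict to injective maps $\Z^{E\Phi}\to\Z^{E^2\Phi}$. So $\cD_w$ has a linear solution with $L=4|\Phi|$ and $D=|E\Phi|$, of value at least $4/(1+\varepsilon)$.

For $\cS_w$, put $\varphi_{v^e}=\varphi_v$ and give each free vertex $D$ new coordinates. Fill in each grid so that its rows and columns sum to zero. This is possible because the row sums and the column sums have the same total. The value increases by $R-4$, and $\varepsilon$ was arbitrary.
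\end{proof}

\subsubsection*{The upper bound}

A function $h$ on the subsets of a finite set is \emph{almost entropic} if it is a limit of positive multiples of joint Shannon entropy functions of finitely valued random variables. Such a function is monotone and submodular. We write $h(X\mid Y)=h(X\cup Y)-h(Y)$ and $\cl(X)=\{z:h(z\mid X)=0\}$. We write $x\equiv y$ if $x\in\cl(y)$ and $y\in\cl(x)$. Submodularity gives
\begin{equation}\label{sub}
h(Z)\le h(X)+h(Y)-h(X\cup Y)\qquad\text{whenever }Z\subseteq\cl(X)\cap\cl(Y).
\end{equation}
An \emph{extension} of $h$ will mean an almost entropic function on a larger finite set that agrees with $h$.

We need the Ahlswede--K\"orner lemma (\cite[Lemma 5]{mmrv}, \cite[Lemma 2]{kaced}). It states that if $(Y_1,Y_2)$ consists of $M$ independent copies of $(y_1,y_2)$, and $y_3$ is jointly distributed with $(y_1,y_2)$, then there is a function $U$ of $(Y_1,Y_2)$ with $H(Y_J\mid U)=M\,H(y_J\mid y_3)+o(M)$ for all nonempty $J\subseteq\{1,2\}$. Apply this to each approximation of $h$ with $M$ large, divide by $M$, and pass to a convergent subsequence. We obtain the following form.

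\begin{lemma}\label{ak}
Let $h$ be almost entropic and let $X,Y,Z$ be subsets of its ground set. Some extension of $h$ has an element $z\in\cl(X\cup Y)$ with $h(P\mid z)=h(P\mid Z)$ for $P=X$, $P=Y$ and $P=X\cup Y$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{system}(iii)]
Let $w=1$, and suppose that $f_{\cS_w}(n,m)\ge n^{R-o(1)}$ along a sequence of values of $n$. Take a uniformly random member of an extremal set, divide the joint entropies of its coordinates by $\log n$, and pass to a limit. This gives an almost entropic $h$ on $V(\cS_w)$ with total value $R$, with $h(v)\le1$ for every vertex $v$, and in which each vertex of a triple lies in the closure of the other two. Since $B$ generates $\cS_w$, we have $h(B)=R$. Therefore $h(X)=|X|$ for all $X\subseteq B$.

We first return to $\cD_w$. Let $\{x,x'\}=\{v,v^e\}$, and suppose $x\in\cl(B_0)$. Let $P$ and $Q$ be the sets of free vertices of the two grids between $x$ and $x'$. Then $x'\in\cl(x,P)\cap\cl(x,Q)$ and $h(x,P,Q)=h(x)+6$. By \eqref{sub} we get $h(x,x')\le h(x)$, so $x'\in\cl(x)\subseteq\cl(B_0)$. Exchanging $x$ and $x'$ now gives $x\equiv x'$. Applied to the triples (D1), this shows that all vertices of $\cD_w$ lie in $\cl(B_0)$. Hence $v\equiv v^e$ always, and in each triple of $\cD_w$ every vertex lies in the closure of the other two.

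From now on we work in extensions of $h$. An element $x$ is an \emph{$ij$-arrow} if
\[
h(x)=1\quad\text{and}\quad h(x,b_i)=h(x,b_j)=h(x,b_i,b_j)=2.
\]
By (D1), each $u_{ij}$ is an $ij$-arrow. Let $x,y,z$ be arrows for the pairs $ij,jk,ik$. Any two of them, together with any one of $b_i,b_j,b_k$, have the same closure as $\{b_i,b_j,b_k\}$. So $h(x,y)=h(x,z)=h(y,z)=2$. We say that $x,y,z$ \emph{commute} if $h(x,y,z)=2$, that is, if each lies in the closure of the other two.

\begin{claim}\label{arrows}
Let $\{i,j,k,l\}=[4]$.
\begin{itemize}
\item[(a)] If $z$ and $z'$ are $ik$-arrows that both commute with an $ij$-arrow $x$ and a $jk$-arrow $y$, then $z\equiv z'$.
\item[(b)] Place an arrow on each of the six pairs in $[4]$. If three of the four triangles commute, then so does the fourth.
\item[(c)] Let $x,y,x',y',p$ be arrows for $ij,jk,il,lk,jl$, such that $x,p,x'$ commute and $p,y',y$ commute. Then some extension has an $ik$-arrow that commutes with $x,y$ and also with $x',y'$.
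\end{itemize}
\end{claim}

\begin{proof}
For (a), apply \eqref{sub} to $\{x,y\}$ and $\{b_i,b_k\}$. This gives $h(z,z')\le2+2-3=1$.

For (b), let the three triangles be those containing $l$. All six arrows lie in the closure of the three arrows at $l$. The arrows of the fourth triangle also lie in $\cl(b_i,b_j,b_k)$. By \eqref{sub} their joint value is at most $3+3-4=2$.

For (c), let $X=\{b_i,b_k\}$, $Y=\{x,y\}$ and $Z=\{x',y'\}$. Each of these sets has value $2$, and
\[
h(X\cup Y)=h(X\cup Z)=h(Y\cup Z)=3,\qquad h(X\cup Y\cup Z)=4.
\]
Here $h(Y\cup Z)\le3$ because $Y\cup Z\subseteq\cl(x,y,p)$, and equality holds because adding $b_i$ gives value $4$. Take $z$ from Lemma \ref{ak}. Then $h(X\mid z)=h(Y\mid z)=1$ and $h(X\cup Y\mid z)=2$. As $z\in\cl(X\cup Y)$, it follows that $h(z)=1$, and then that $z\in\cl(X)\cap\cl(Y)$. Applying \eqref{sub} to $X\cup Z$ and $Y\cup Z$ gives $h(Z,z)\le2$, so $z\in\cl(Z)$ as well. Finally, $h(b_i\mid z)\ge h(b_i\mid Y)=1$, and likewise for $b_k$. So $z$ is an $ik$-arrow.
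\end{proof}

A \emph{family} $g$ is a choice of an $ij$-arrow $g_{ij}$ for each ordered pair of distinct indices. Write $g\cdot g'\to g''$ if $g_{ij},g'_{jk},g''_{ik}$ commute for all distinct $i,j,k$. This relation depends only on the $\equiv$-classes of the arrows. By Claim \ref{arrows}(a), $g$ and $g'$ determine $g''$ up to $\equiv$.

For $u\in W$ let $[u]=(u_{ij})$. Call $g$ \emph{regular} if $[\iota]\cdot g\to g$ and $g\cdot[\iota]\to g$. By (D2), we have $[u]\cdot[u']\to[uu']$ whenever $uu'\in W$. In particular, every $[u]$ is regular.

\begin{claim}\label{products}
\begin{itemize}
\item[(a)] Suppose $g\cdot g'\to p$ and $g'\cdot g''\to p'$. Then, for every family $d$, we have $p\cdot g''\to d$ if and only if $g\cdot p'\to d$.
\item[(b)] If $g$ and $g'$ are regular, then some extension has a regular family $p$ with $g\cdot g'\to p$.
\end{itemize}
\end{claim}

\begin{proof}
For (a), apply Claim \ref{arrows}(b) to $g_{ij},g'_{jk},g''_{kl},p_{ik},p'_{jl},d_{il}$, for every ordering $i,j,k,l$ of $[4]$.

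For (b), fix $i,k$ and let $j,l$ be the other two indices. By regularity, Claim \ref{arrows}(c) applies to $g_{ij},g'_{jk},g_{il},g'_{lk},\iota_{jl}$. Let $p_{ik}$ be the resulting arrow. After doing this for all $i,k$, we have $g\cdot g'\to p$. Part (a), applied to $(g,g',[\iota])$ and to $([\iota],g,g')$ with $d=p$, shows that $p$ is regular.
\end{proof}

Since $w=1$, a sequence of insertions and deletions of words from $\cR$ leads from $w$ to $\iota$. Let $W'$ consist of $W$ and all subwords of the words in this sequence. By induction on length, we define regular families $[u]$ for $u\in W'$ such that $[u]\cdot[u']\to[uu']$ whenever $uu'\in W'$.

A word in $W'\setminus W$ has the form $u_0\sigma$, where $\sigma$ is a letter and $u_0$ is nonempty. Use Claim \ref{products}(b) to choose a regular $[u_0\sigma]$ with $[u_0]\cdot[\sigma]\to[u_0\sigma]$. If $u_0=uu'$ with $u,u'$ nonempty, then Claim \ref{products}(a), applied to $([u],[u'],[\sigma])$, gives $[u]\cdot[u'\sigma]\to[u_0\sigma]$. Factorizations with an empty factor are covered by regularity. This completes the induction.

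For $r\in\cR$ we have $[r]\cdot[\iota]\to[\iota]$ by (D3), so $[r]\equiv[\iota]$. By uniqueness of products, $[uru']\equiv[uu']$ whenever both words lie in $W'$. Following the sequence, we get $[w]\equiv[\iota]$, and therefore $[w\tau]\equiv[\tau]\equiv[\tau w]$. Now (D4) gives $b_2\in\cl((w\tau)_{12})$. This is impossible, because $(w\tau)_{12}$ is a $12$-arrow.
\end{proof}

\section{Cliques and complete bipartite graphs}\label{sec:fixed}

In this section and the next, $\cS=(V,\cT)$ stands for $\cS_w$, and $f$ stands for $f_{\cS}$. We treat the two cases of Theorem \ref{fixed} separately.

\begin{rstB}[cliques]
Fix $r\ge4$. No algorithm decides, given $H$ and $k$, whether $\ex(n,H,\rb K_r)=n^{k-o(1)}$.
\end{rstB}

\begin{proof}
Let $o$ be a new vertex, and let $\cH$ be the $4$-uniform hypergraph with edges $e\cup\{o\}$ for $e\in\cT$. By Proposition \ref{system}(i), these edges are the only cliques on four or more vertices in the shadow of $\cH$. Let $N=|V|+2$. For each edge of $\cH$, add to the shadow $N$ disjoint copies of $K_{r-4}$, completely joined to that edge. Call the resulting graph $H$, and call the $p=(r-4)N|\cT|$ added vertices \emph{private}. Every $K_r$ in $H$ contains an edge of $\cH$. By Lemma \ref{encode}, it is enough to show that $\ex(n,H,\rb K_r)$ encodes $\cS$ at level $k=R+1+p$.

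\smallskip

For (E1), take a linear solution of $\cS$ of value $\rho$. Choose integers $\lambda_v$ such that $C_e=\sum_{v\in e}\lambda_vA_{e,v}$ is injective for every $e\in\cT$. Such integers exist: for each $e$, some $D\times D$ minor of $C_e$ is a nonzero polynomial in $\lambda$, as we see by setting one $\lambda_v$ to $1$ and the others to $0$. For $(x,y)\in\Z^L\times\Z^D$ put
\[
\varphi'_v(x,y)=\varphi_v(x)+\lambda_vy,\qquad\varphi'_o(x,y)=y .
\]
Then $\sum_{v\in e}A_{e,v}\varphi'_v-C_e\varphi'_o=0$. So $\cH$ has a linear solution of value $\rho+1$.

Let $z_e$ be the representative of $e$, and split $e\cup\{o\}$ into $\{o,z_e\}$ and $e\setminus\{z_e\}$. These pairs are all distinct, so Lemma \ref{sphere} applies. To the graph it gives, add a class of linear size for each private vertex, joined completely to the classes of its neighbors in $H$. The result has a homomorphism to $H$. Hence every $K_r$ in it contains a $K_4$ lying over an edge of $\cH$, and is not rainbow. There are $\Omega(n^{\rho+1+p-\varepsilon})$ copies of $H$, as required.

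\smallskip

For (E2), let $G$ be properly colored with no rainbow $K_r$. First count the embeddings of $H$ in which some $e\cup\{o\}$ spans a rainbow $K_4$. There are none if $r=4$. If $r\ge5$, each of the $N$ copies of $K_r$ attached to $e\cup\{o\}$ has two disjoint edges of the same color, one of which contains a private vertex. That vertex is determined by the other three endpoints. These endpoints are not private vertices of the other copies. So there are $O(n^{|V|+1+p-N})=O(n^{k-1})$ such embeddings.

In the remaining embeddings, no $e\cup\{o\}$ is rainbow. A triangle of $G$ lies in at most three non-rainbow copies of $K_4$, since the fourth vertex must be joined to some vertex of the triangle in the color of the opposite side. Thus, once the image of $o$ is fixed, the restrictions of these embeddings to $V$ form a set of multiplicity $3$. Their number is therefore at most $n^{1+p}f(n,3)$.
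\end{proof}

We turn to complete bipartite graphs. Let $(V^*,\cT^*)$ be a disjoint copy of $\cS$, and let $\hat V=\{\hat v:v\in V\}$ be a further copy of $V$. The \emph{skeleton} $H_0$ is the bipartite graph with parts
\[
P=V\cup V^*\quad\text{and}\quad Q=\cT\cup\cT^*\cup\hat V,
\]
in which each triple is joined to its three vertices and each $\hat v$ is joined to $v$ and $v^*$. By Proposition \ref{system}(i), two vertices of $P$ have at most one common neighbor.

For $s\ge2$, we build $H_s$ from $H_0$ as follows. Attach $s-1$ new vertices to each vertex of $P$, and $s-2$ new vertices to each vertex of $Q$. Call the new vertices \emph{hubs}, and let $a$ be their number. Then attach $s$ leaves to each hub.

\begin{lemma}\label{hubs}
\begin{itemize}
\item[(i)] If $\cS$ has a linear solution of value $\rho$, then $\ex(n,H_s,K_{s,s})=\Omega(n^{\rho+sa})$.
\item[(ii)] For every $m$ there is $m'$ with the following property. If any $s$ vertices of an $n$-vertex graph $G$ have at most $m$ common neighbors, then $G$ has $O(n^{sa}f(n,m'))$ copies of $H_s$.
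\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $X=[M]^L$. We replace each vertex of $H_0$ by a class.
\begin{itemize}
\item The classes of $v$ and $v^*$ are copies of $\varphi_v(X)$.
\item The classes of $e$ and $e^*$ are copies of $\{(\varphi_v(x))_{v\in e}:x\in X\}$.
\item The class of $\hat v$ is $\varphi_v(X)\times\varphi_v(X)$.
\end{itemize}
Each tuple in a $Q$-class is joined to its coordinates in the neighboring $P$-classes. Each hub stays a single vertex. It is joined to the whole class of its neighbor in $H_0$, and it gets $\Theta(n)$ leaves of its own.

As the maps $A_{e,v}$ are injective, two coordinates of a tuple in the class of $e$ determine the third. So all classes have size $O(M^{2D})$, and we may take $M=\Theta(n^{1/(2D)})$. The pairs $(x,x^*)\in X^2$ give $M^{2L}=\Theta(n^\rho)$ copies of $H_0$. Each extends to $H_s$ in $\Omega(n^{sa})$ ways.

Suppose this graph contains $K_{s,s}$. Such a copy uses no leaves, so one of its sides consists of vertices of $P$-classes and hubs attached to $Q$-classes. Two vertices in the same $P$-class have only $s-1$ common neighbors, namely the hubs of that class. Two vertices in different $P$-classes have at most one common neighbor. So this side contains at least $s-1$ hubs. They have a common neighbor, and hence are attached to the same $Q$-class. But a $Q$-class has only $s-2$ hubs, a contradiction.

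\smallskip

For (ii), fix the images of the hubs, and consider the embeddings of $H_0$ compatible with them. A vertex of $P$ has at most $m$ possible images once one of its neighbors in $Q$ is embedded. A vertex of $Q$ has at most $m$ possible images once two of its neighbors in $P$ are embedded. In particular, the restriction to $\hat V$ determines the embedding up to $O(1)$ choices.

Let $e=\{u,v,z\}$ be a triple. Given the images of $\hat u$ and $\hat v$, we can embed $u,u^*,v,v^*,e,e^*,z,z^*,\hat z$ in this order, with at most $m$ choices each time. So the restrictions to $\hat V$ form a set of multiplicity $m'=m^9$. Hence there are $O(f(n,m'))$ embeddings of $H_0$. The hubs and their leaves can be chosen in at most $\big(\sum_xd(x)^s\big)^a$ ways, which is $O(n^{sa})$ by Lemma \ref{codeg}(ii).
\end{proof}

\begin{rstB}[complete bipartite graphs]
Fix $2\le s\le t$. No algorithm decides, given $H$ and $k$, whether $\ex(n,H,\rb K_{s,t})=n^{k-o(1)}$. The same holds for $\ex(n,H,K_{s,t})$.
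\end{rstB}

\begin{proof}
We have $\ex(n,H_s,K_{s,s})\le\ex(n,H_s,K_{s,t})\le\ex(n,H_s,\rb K_{s,t})$. By Lemmas \ref{codeg}(i) and \ref{hubs}, all three functions encode $\cS$ at level $R+sa$. Now apply Lemma \ref{encode}.
\end{proof}

\section{Forbidding the graph that is counted}\label{sec:diag}

To prove Theorem \ref{diag} we would like to take $F$ to be the disjoint union of $H_s$ and $K_{s,t}$. However, a host graph could avoid a rainbow $F$ by making every copy of $H_s$ non-rainbow, and it would then be free to have large codegrees. We prevent this by adding a large matching to $F$. A host with many copies of $F$ must then have so many edges that rainbow copies of $H_s$ are unavoidable.

We use the theorem of Koll\'ar, R\'onyai and Szab\'o \cite{krs} that $\ex(n,K_{s,t})=\Omega(n^{2-1/s})$ for $t\ge s!+1$.

\begin{rstA}
No algorithm decides, given a bipartite graph $F$ and an integer $k$, whether $\ex(n,F,\rb F)=n^{k-o(1)}$.
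\end{rstA}

\begin{proof}
Let $q=v(H_0)$, $s=q+1$ and $t=s!+1$. Let $T$ be obtained from $K_{s,t}$ by attaching $s$ leaves to each vertex in the part of size $s$. Note that $T\subseteq K_{s,t+s^2}$. Put
\[
N=qs\,\big(v(T)+v(H_s)+1\big),
\]
and let $F$ be the disjoint union of $T$, $H_s$ and a matching with $N$ edges. This graph is bipartite and can be computed from $w$. By Lemma \ref{encode}, it is enough to show that $\ex(n,F,\rb F)$ encodes $\cS$ at the integer level
\[
k=s^2+(R+sa)+N(2-1/s).
\]

For (E1), suppose $\cS$ has a linear solution of value $\rho$. Take the disjoint union of the following three graphs, each on at most $n/3$ vertices.
\begin{itemize}
\item A copy of $K_{s,t}$ in which two disjoint edges share a color, with $\Theta(n)$ leaves attached to each vertex in the part of size $s$. It has $\Omega(n^{s^2})$ copies of $T$.
\item A $K_{s,s}$-free graph with $\Omega(n^{\rho+sa})$ copies of $H_s$, given by Lemma \ref{hubs}(i).
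\item A $K_{s,t}$-free graph with $\Omega(n^{2-1/s})$ edges. Each edge meets at most $2n$ others, so this graph has $\Omega(n^{N(2-1/s)})$ matchings of size $N$.
\end{itemize}
The union contains exactly one $K_{s,t}$, and that copy is not rainbow. So there is no rainbow $F$, while there are $\Omega(n^{k-R+\rho})$ copies of $F$.

\smallskip

For (E2), let $G$ be a properly colored $n$-vertex graph with no rainbow $F$, and let $C$ be a large constant. We have $N(1/q-1/s)=v(T)+v(H_s)+1$. So if $e(G)\le Cn^{2-1/q}$, then the number of copies of $F$ is
\[
O\big(n^{v(T)+v(H_s)+N(2-1/q)}\big)=O\big(n^{N(2-1/s)-1}\big)=O(n^{k-1}).
\]
Assume from now on that $e(G)>Cn^{2-1/q}$.

\begin{claim}
The graph $G$ has no rainbow $T$.
\end{claim}

\begin{proof}
Suppose it has one. Delete its vertices and all edges that have one of its colors. Then repeatedly delete vertices of degree at most $v(F)+e(F)$. Only $O(n)$ edges are lost. So if $C$ is large, Lemma \ref{codeg} shows that the remaining graph $G'$ contains a rainbow $K_{q,q}$, and hence a rainbow $H_0$.

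The rest of $H_s$ and the matching can be added one vertex at a time, each new vertex having at most one earlier neighbor. The minimum degree of $G'$ exceeds $v(F)+e(F)$, so at each step we can avoid all vertices and colors used before. Together with the copy of $T$, this gives a rainbow $F$ in $G$, a contradiction.
\end{proof}

Thus $G$ has no rainbow $K_{s,t+s^2}$. By Lemma \ref{codeg}(i), any $s$ vertices have at most $m=s^2(t+s^2)$ common neighbors. We now count the three parts of $F$ separately.

A copy of $T$ is determined, up to $O(1)$ choices, by the part of size $s$ and its leaves. So there are $O\big((\sum_xd(x)^s)^s\big)=O(n^{s^2})$ copies of $T$, by Lemma \ref{codeg}(ii). The same lemma gives $e(G)=O(n^{2-1/s})$, so there are $O(n^{N(2-1/s)})$ matchings of size $N$. By Lemma \ref{hubs}(ii), there are $O(n^{sa}f(n,m'))$ copies of $H_s$. The product of these three bounds is $O(n^{k-R}f(n,m'))$, which proves (E2).
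\end{proof}

Corollary \ref{near} follows from the last statement of Lemma \ref{encode}, applied to the instances constructed in this section and in Section \ref{sec:fixed}.

\section{Concluding remarks and Open problems}\label{sec:end}

The exponent of $\ex(n,F,\rb F)$ has a simple description when $F$ is a core, and cannot be determined algorithmically in general. We close with some questions that our proofs do not answer.

\begin{itemize}
\item The graphs $F$ constructed for Theorem \ref{diag} are disconnected. Does the theorem hold for connected $F$?

\item Our reduction gives no computable lower bound on the gap $c$ in the negative instances. Is there an algorithm that approximates $\limsup_{n}\log\ex(n,H,\rb F)/\log n$ to any prescribed accuracy?

\item For which other fixed graphs $F$ does Theorem \ref{fixed} hold? The cycles $C_\ell$ with $\ell\ge5$ are the natural next case.

\item In our instances the counted graph is large. We obtain nothing for $H=K_2$, that is, for the rainbow Tur\'an number itself. Is it decidable, given $F$ and a rational number $\alpha$, whether $\ex^*(n,F)=n^{\alpha+o(1)}$?
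\end{itemize}

\end{document}
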